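\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Ms}{\mathscr{M}}
\newcommand{\Ns}{\mathscr{N}}
\newcommand{\Qs}{\mathscr{Q}}
\newcommand{\Ws}{\mathscr{W}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\Ys}{\mathscr{Y}}
\newcommand{\uu}{\mathbf{u}}
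\newcommand{\ww}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Faithful tropicalizations by few adjoint sections]{Faithful tropicalizations by few sections of adjoint linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $d$ over a complete discretely valued field of residue characteristic zero. Suppose that a line bundle $L$ has an ample extension to a regular strictly semistable model whose special fiber has $\ell$ components. For $m$ in the range of Fujita's freeness, Kawaguchi and Yamaki tropicalized the skeleton faithfully by $\ell+d+1$ sections of $L^{\otimes m}\otimes\omega_X$. We prove that $O(d+d\log\ell/\log(d+1))$ sections suffice when the dual complex is simplicial, and that for all $d\geq2$, $\ell$ and $m$ this is optimal up to an absolute constant. The upper bound extends to non-reduced normal crossing fibers and to pairs. For non-simplicial dual complexes we obtain one further logarithmic term, and we show that it cannot be omitted.
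\end{abstract}

\maketitle

\section{Introduction}

A very ample line bundle on a smooth projective variety of dimension $d$ over an infinite field has $2d+2$ sections that embed the variety. This paper deals with the corresponding question for Berkovich skeleta: how many sections of an adjoint bundle are needed to embed a skeleton into tropical projective space?

Let $R$ be a complete discrete valuation ring of equi-characteristic zero with fraction field $K$, and let $X$ be a connected smooth projective variety of dimension $d\geq1$ over $K$. An \emph{snc pair} $(\Xs,D)$ for $X$ consists of a regular projective model $\Xs$ over $R$ and a reduced strict normal crossing divisor $D$ that contains the support of the special fiber $\Xs_s$. The fiber may be non-reduced, and $D$ may have horizontal components. The pair has a skeleton $S(\Xs,D)\subset X^{\an}$. A regular strictly semistable model is the case $D=\Xs_s$, and then we write $S(\Xs)$.

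We attach two numbers to the pair. The first is the number $\ell$ of irreducible components of $D$. The second is the largest number $\mu$ of connected components of an intersection of components of $D$, among the intersections contained in $\Xs_s$. For a strictly semistable model, $\mu=1$ means that the dual complex is a simplicial complex.

Nonzero sections $s_0,\dots,s_n$ of a line bundle on $X$ \emph{faithfully tropicalize} the skeleton if they have no common zero and the map
\begin{equation}\label{eq:phi}
\varphi\colon X^{\an}\to\TT\PP^n,\qquad p\mapsto(-\log|s_0(p)|:\cdots:-\log|s_n(p)|)
\end{equation}
is injective on the skeleton and preserves its integral structure (Definition~\ref{def:faithful}).

Let $\phi(d)$ be the least integer such that $N^{\otimes m}\otimes\omega_Z$ is basepoint free whenever $m\geq\phi(d)$ and $N$ is ample on a smooth projective variety $Z$ of dimension at most $d$ in characteristic zero. It is finite by Angehrn--Siu \cite{AS} and at most $2d$ by Han \cite{Han}. Fujita's freeness conjecture, proved in the recent preprint \cite{OAI}, says that $\phi(d)=d+1$. Our proofs do not depend on its value.

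Kawaguchi and Yamaki \cite[Theorem~1.1]{KY} consider a regular strictly semistable model on which $L$ has a relatively ample extension. Their theorem states that, for $m\geq\phi(d)$, the skeleton is faithfully tropicalized by $\ell+d+1$ sections of $L^{\otimes m}\otimes\omega_X$. We replace this linear bound by a constant multiple of
\[
\beta(d,\ell):=(d+1)\left(1+\frac{\log\ell}{\log(d+1)}\right),
\]
and we allow every snc pair.

\begin{Theorem}\label{thm:main}
Let $(\Xs,D)$ be an snc pair for $X$, and put $H:=D|_X$. Let $L$ be a line bundle on $X$ that extends to a relatively ample line bundle $\Ls$ on $\Xs$. Then, for every $m\geq\phi(d)$, the skeleton $S(\Xs,D)$ is faithfully tropicalized by at most
\[
\min\{\ell+d+1,\ 24\,\beta(d,\ell)\}+d\lceil\log_2\mu\rceil
\]
global sections of $L^{\otimes m}\otimes\omega_X(H)$. If $\Xs_s$ is reduced, then $24$ can be replaced by $8$.
\end{Theorem}

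No extension of $K$ is needed. By \cite{OAI} the range is $m\geq d+1$. This range is sharp, and the ampleness of $\Ls$ cannot be weakened to nefness (Remark~\ref{rmk:hyp}). The next theorem shows that both logarithms are unavoidable, even for strictly semistable models and however large $m$ is.

\begin{Theorem}\label{thm:lower}
Fix $R$, $d\geq2$ and $m\geq1$. In each case below there are a variety $X$ of dimension $d$, a regular strictly semistable model $\Xs$ and a relatively ample line bundle $\Ls$ with the stated properties, where $L:=\Ls|_X$.
\begin{enumerate}
\item Given $\ell\geq1$: the fiber $\Xs_s$ has at most $\ell$ components, its dual complex is simplicial, and at least $\beta(d,\ell)/25$ sections of $L^{\otimes m}\otimes\omega_X$ are needed to faithfully tropicalize $S(\Xs)$.
\item Given $\mu\geq1$: the fiber $\Xs_s$ has at most two components, their intersection has at most $\mu$ connected components, and at least $\frac14\log_2\mu$ sections are needed. This also holds for $d=1$ if $\mu\geq m$.
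\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:optimal}
Let $d\geq2$, $\ell\geq1$ and $m\geq\phi(d)$. Consider the regular strictly semistable models of relative dimension $d$ whose dual complex is simplicial with at most $\ell$ vertices, together with all relatively ample line bundles on them. The least number of sections of $L^{\otimes m}\otimes\omega_X$ that always suffices for a faithful tropicalization lies between $\beta(d,\ell)/25$ and $8\,\beta(d,\ell)$.
\end{Corollary}

In particular, the classical bound $2d+2$ has no analogue for adjoint systems. For fixed $d\geq2$ and arbitrary $\ell\geq2$ and $\mu$, the two theorems give the exact order $\log(\ell\mu)$. We do not determine how the coefficient of $\log_2\mu$ depends on $d$; our bounds for it are $1/4$ and $d$.

For curves, faithful tropicalizations were constructed by Baker--Payne--Rabinoff \cite{BPR}. If the degree is not restricted, three rational functions suffice by Baker--Rabinoff \cite{BR}; see also Gunn--Jell \cite{GJ}. Gubler--Rabinoff--Werner \cite{GRW} proved existence for strictly semistable pairs in all dimensions, again without control of the linear system. Effective degree bounds for curves and abelian varieties are in \cite{KYc,KYa}.

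The closest work is \cite{KY}, whose introduction asks for the extensions to pairs and to non-reduced fibers obtained here. One point of comparison needs care. In the arXiv version of \cite{KY}, the proof of injectivity separates two simplices by means of a vertex that belongs to only one of them, which presupposes $\mu=1$. By Theorem~\ref{thm:lower}(2), the count $\ell+d+1$ fails without that condition. By Theorem~\ref{thm:main}, the existence of a faithful tropicalization does not require it.

We now outline the paper. Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:vanishing} we lift adjoint sections from strata to $\Xs$. This is the method of \cite{KY}, applied to strata of every codimension. It realizes sums of the coordinates of the skeleton as valuations of sections. In Section~\ref{sec:unimodular} we take minima of such sums and obtain $d$ sections that sort the coordinates of a point by size; these account for unimodularity. In Section~\ref{sec:faithful} we prove injectivity. A point has at most $d+1$ nonzero coordinates, and recovering them from few subset sums is a coin weighing problem solved by Bshouty--Mazzawi \cite{BsM}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. There we construct skeleta with many segments issuing from one point, along which every section has small slopes on average.

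\subsection*{Notation and conventions}
We write $k$ for the residue field of $R$ and $\varpi$ for a uniformizer, normalized by $-\log|\varpi|=1$. Models are flat and projective over $R$. We put $[\ell]:=\{1,\dots,\ell\}$, and for $\uu\in\RR^\ell$ and $I\subset[\ell]$ we put $u(I):=\sum_{i\in I}u_i$.

\section{Preliminaries}\label{sec:prelim}

For the facts on skeleta recalled here, see \cite{BFJ,MN} and, for pairs, \cite{GRW,BrM}.

\subsection{Strata}
Let $(\Xs,D)$ be an snc pair. Write $D=\sum_{i=1}^\ell E_i$ and $\Xs_s=\sum_i b_iE_i$, and put $V:=\{i\mid b_i>0\}$. For $J\subset[\ell]$ let $E_J:=\bigcap_{i\in J}E_i$, with $E_\emptyset=\Xs$. If $E_J$ is nonempty, it is regular of pure codimension $|J|$, so $|J|\leq d+1$.

We call $J$ \emph{vertical} if $J\cap V\neq\emptyset$. In that case $E_J$ is smooth and projective over $k$; otherwise it is flat over $R$. A \emph{stratum} is a connected component $Z$ of $E_J$ for a vertical set $J$, which we denote by $J(Z)$. Thus our strata are closed.

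\subsection{Skeleton}
Let $Z$ be a stratum with generic point $\xi$, and let $J=J(Z)$. Local equations $T_i$ of the $E_i$ and a coefficient field identify $\widehat\OO_{\Xs,\xi}$ with $\kappa(\xi)[\![T_i: i\in J]\!]$. Each point $\uu$ of the polyhedron
\[
\Delta_Z:=\Bigl\{\uu\in\RR_{\geq0}^{J}\Bigm|\sum_{i\in J}b_iu_i=1\Bigr\}
\]
defines a valuation on $K(X)$, and hence a point of $X^{\an}$, by
\begin{equation}\label{eq:monomial}
\sum_\alpha c_\alpha T^\alpha\longmapsto\min\{\langle\uu,\alpha\rangle\mid c_\alpha\neq0\}.
\end{equation}
The skeleton $S(\Xs,D)$ is the union of the $\Delta_Z$ in $X^{\an}$. Each of its points $p$ is given by a unique stratum $Z(p)$ and a unique vector in $\Delta_{Z(p)}$ with all entries positive. We extend this vector by zero to $\uu(p)\in\RR^\ell$. In this way $u_i$ and $u(I)$ become functions on the skeleton.

Let $s$ be a nonzero rational section of a line bundle on $\Xs$. For $p\in\Delta_Z$, let $g_s(p)$ be the valuation at $p$ of the quotient of $s$ by a local generator at $\xi$. This defines a function $g_s$ on the skeleton, and $-\log|s/s'|=g_s-g_{s'}$. Suppose that $s$ is regular on $\Xs$. Then $g_s|_{\Delta_Z}$ is a minimum of finitely many linear forms with coefficients in $\ZZ_{\geq0}$, and
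\begin{equation}\label{eq:zero}
g_s(p)=0\iff s|_{Z(p)}\neq0.
\end{equation}

\begin{Lemma}\label{lem:min}
Nonzero global sections $s_1,\dots,s_r$ of a line bundle on $\Xs$ have a nonzero $\QQ$-linear combination $s$ with $g_s=\min_a g_{s_a}$ on $S(\Xs,D)$.
\end{Lemma}

\begin{proof}
For each stratum, consider the exponents that occur in the expansion of at least one $s_a$. Only finitely many of them are minimal for the componentwise order. At such an exponent, the coefficient of $\sum_a c_as_a$ is a nonzero $\QQ$-linear function of $(c_a)\in\QQ^r$. Choose $(c_a)$ outside the finitely many kernels and apply \eqref{eq:monomial}.
\end{proof}

\subsection{Unimodular and faithful tropicalizations}
Let $s_0,\dots,s_n$ be nonzero sections on $X$ of a line bundle on $\Xs$, without common zero on $X$. On the skeleton, we identify the map \eqref{eq:phi} with the map $(g_{s_j}-g_{s_0})_{1\leq j\leq n}$ to $\RR^n$. Each $\Delta_Z$ is a finite union of rational polyhedra $P$ on which $\varphi$ is given by an integer matrix $C_P$. Let $W_P\subset\RR^{J(Z)}$ be the linear span of $P-P$.

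\begin{Definition}[\cite{GRW,KY}]\label{def:faithful}
The map $\varphi$ is \emph{unimodular} if the polyhedra can be chosen so that each $C_P$ maps $W_P\cap\ZZ^{J(Z)}$ isomorphically onto $C_P(W_P)\cap\ZZ^n$. It is a \emph{faithful tropicalization} if it is unimodular and injective on $S(\Xs,D)$.
\end{Definition}

\begin{Lemma}\label{lem:criterion}
Suppose that each $\Delta_Z$ is a finite union of rational polyhedra on which every $u_i$ is a constant plus an integral linear combination of the coordinates of $\varphi$. Then $\varphi$ is unimodular.
\end{Lemma}

\begin{proof}
Subdivide so that $\varphi$ is linear on each polyhedron $P$. By assumption there is an integer matrix $C'$ with $C'C_P=\mathrm{id}$ on $W_P$. Hence $C_P$ is injective on $W_P$, and a vector of $W_P$ with integral image is integral.
\end{proof}

\section{Vanishing and extension of sections}\label{sec:vanishing}

In Sections~\ref{sec:vanishing}--\ref{sec:faithful} we work under the assumptions of Theorem~\ref{thm:main}. Besides Kodaira's vanishing theorem over $k$, we use its relative form.

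\begin{Proposition}[{\cite[Theorem~A]{Mu}; see also \cite[Theorem~B.3]{BFJ}}]\label{prop:kodaira}
Let $\Ys$ be a regular scheme, flat and projective over $R$, and let $\Ns$ be relatively ample on $\Ys$. Then $H^q(\Ys,\Ns\otimes\omega_{\Ys/R})=0$ for $q>0$.
\end{Proposition}

For $B\subset[\ell]$ put
\[
\Ms_B:=\Ls^{\otimes m}\otimes\omega_{\Xs/R}\Bigl(\sum_{i\in B}E_i\Bigr),\qquad\Ms:=\Ms_{[\ell]}.
\]
Then $\Ms|_X=L^{\otimes m}\otimes\omega_X(H)$, and $\Ms_B\subset\Ms$ is the subsheaf of sections that vanish on every $E_i$ with $i\notin B$. Adjunction gives
\begin{equation}\label{eq:adjunction}
\Ms_J|_{E_J}\cong(\Ls|_{E_J})^{\otimes m}\otimes\omega_{E_J},
\end{equation}
where the canonical bundle is taken over $k$ if $J$ is vertical and over $R$ otherwise. For vertical $J$ this bundle is basepoint free, because $m\geq\phi(d)$.

\begin{Lemma}\label{lem:extension}
For every $B\subset[\ell]$, the restriction $H^0(\Xs,\Ms_B)\to H^0(E_B,\Ms_B|_{E_B})$ is surjective.
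\end{Lemma}

\begin{proof}
We first show, for all $J\subset B\subset[\ell]$, that $\Ms_B|_{E_J}$ has no higher cohomology. If $J=B$, this follows from \eqref{eq:adjunction} and Kodaira's theorem or Proposition~\ref{prop:kodaira}. Otherwise take $i\in B\setminus J$. The exact sequence
\[
0\to\Ms_{B\setminus\{i\}}|_{E_J}\to\Ms_B|_{E_J}\to\Ms_B|_{E_{J\cup\{i\}}}\to0
\]
gives the claim by induction on $|B\setminus J|$. Since its first term has no $H^1$, every section of $\Ms_B$ on $E_{J\cup\{i\}}$ extends to $E_J$. Removing the indices of $B$ one at a time, we extend from $E_B$ to $\Xs$.
\end{proof}

\begin{Lemma}\label{lem:free}
If $i\in B\cap V$, then $\Ms_B$ is generated by global sections at every point of $E_i$.
\end{Lemma}

\begin{proof}
Let $x\in E_i$. The set $J:=\{j\in B\mid x\in E_j\}$ is vertical, so $\Ms_J|_{E_J}$ has a section that does not vanish at $x$. It extends to $\Xs$ by Lemma~\ref{lem:extension}, and the inclusion $\Ms_J\subset\Ms_B$ is an equality near $x$.
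\end{proof}

\section{Unimodular tropicalization}\label{sec:unimodular}

We begin with the combinatorial input. Up to the value of the constants, it is due to Bshouty--Mazzawi \cite{BsM}. We include a proof in order to have explicit ones.

\begin{Lemma}\label{lem:weighing}
There is a family $\II$ of subsets of $[\ell]$ with
\begin{equation}\label{eq:size}
|\II|\leq2(d+1)+8(d+1)\frac{\log\ell}{\log(2d+3)}
\end{equation}
such that, for every nonzero $\ww\in\RR^\ell$ with at most $2d+2$ nonzero entries, some $I\in\II$ satisfies $w(I)\neq0$.
\end{Lemma}

\begin{proof}
Put $r:=2d+2$ and $\nu:=r-1+\lceil4r\log\ell/\log(r+1)\rceil$. If $\nu\geq\ell$, take the singletons. Otherwise, choose a $\nu\times\ell$ matrix with independent uniformly distributed entries in $\{0,1\}$. It suffices to show that, with positive probability, any $r$ columns are linearly independent.

Suppose that $j\leq r$ columns form a minimal dependent set. The submatrix formed by them has $j-1$ rows whose common kernel is spanned by one vector without zero entries, and all other rows are orthogonal to this vector. Fix the $j$ columns and the $j-1$ rows, and condition on the entries of these rows. By the Littlewood--Offord inequality of Erd\H{o}s \cite{Er}, a given vector in $(\RR\setminus\{0\})^j$ is orthogonal to at most $\binom{j}{\lfloor j/2\rfloor}$ vectors in $\{0,1\}^j$. With $h=\lceil j/2\rceil$ we have
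\[
\left(2^{-j}\binom{j}{\lfloor j/2\rfloor}\right)^2=\prod_{i=1}^h\Bigl(\frac{2i-1}{2i}\Bigr)^2\leq\prod_{i=1}^h\frac{2i-1}{2i+1}\leq\frac1{j+1}.
\]
So the other rows are all orthogonal to the vector with probability at most $(j+1)^{-(\nu-j+1)/2}$. This is at most $\ell^{-2j}$, because $j/\log(j+1)$ increases with $j$. As $\nu<\ell$, there are at most $\ell^{2j-1}/j!$ choices of columns and rows. The probability of failure is therefore at most $\ell^{-1}\sum_{j\geq1}1/j!<2/\ell\leq1$.
\end{proof}

We fix such a family. A vector $\ww$ with at most $d+1$ nonzero entries is then determined by the numbers $w(I)$, $I\in\II$. Also, for $i\neq i'$, some $I\in\II$ contains exactly one of $i$ and $i'$.

\subsection*{Sections attached to subsets}
In this section and the next, $g_s$ is computed with respect to $\Ms$.

\begin{Lemma}\label{lem:sums}
For every $I\subset[\ell]$ there is a nonzero section $s_I\in H^0(\Xs,\Ms)$ whose function $g_I:=g_{s_I}$ satisfies $g_I\geq u(I)$, with equality on $\Delta_Z$ whenever $J(Z)\setminus I$ is vertical. If $\Xs_s$ is reduced, equality holds everywhere.
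\end{Lemma}

\begin{proof}
Put $B:=[\ell]\setminus I$. For each stratum $Z$ with $J(Z)\setminus I$ vertical, Lemma~\ref{lem:free} gives a global section $\theta_Z$ of $\Ms_B$ that generates $\Ms_B$ at the generic point of $Z$. Then $g_{\theta_Z}\geq u(I)$ everywhere, with equality on $\Delta_Z$. If $I\cap V=\emptyset$, every stratum occurs, and Lemma~\ref{lem:min} applied to the $\theta_Z$ gives $s_I$.

If $I\cap V\neq\emptyset$, apply Lemma~\ref{lem:min} to the $\theta_Z$ together with $\varpi s_{I\setminus V}$. The function of the last section is $\sum_{i\in V}b_iu_i+u(I\setminus V)\geq u(I)$. If $\Xs_s$ is reduced, this is an equality on each $\Delta_Z$ with $J(Z)\cap V\subset I$, and these are the remaining strata.
\end{proof}

\subsection*{Sorting sections}
Let $Z$ be a stratum. Enumerate $J(Z)=\{i_0,\dots,i_r\}$ with $i_0\in V$; here $r\leq d$. The \emph{chamber} of this enumeration is the part of $\Delta_Z$ where
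\[
u_{i_0}\geq u_i\ \text{ for all }i\in J(Z)\cap V,\qquad u_{i_1}\geq\dots\geq u_{i_r}.
\]
The chambers are rational polyhedra, and they cover $\Delta_Z$.

\begin{Lemma}\label{lem:sorting}
There are nonzero sections $\tau_1,\dots,\tau_d\in H^0(\Xs,\Ms)$ such that, on every chamber,
\[
g_{\tau_j}=u_{i_j}+u_{i_{j+1}}+\dots+u_{i_r}\qquad(1\leq j\leq r).
\]
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:min}, choose $\tau_j$ with $g_{\tau_j}=\min_Bg_{[\ell]\setminus B}$, where $B$ runs through the vertical sets with $|B|\leq j$. Fix a chamber of $\Delta_Z$, and put $J=J(Z)$. Taking $B=\{i_0,\dots,i_{j-1}\}$ and using the equality in Lemma~\ref{lem:sums}, we get $g_{\tau_j}\leq u_{i_j}+\dots+u_{i_r}$.

For the reverse inequality, it suffices by Lemma~\ref{lem:sums} to show that $u(B)\leq u_{i_0}+\dots+u_{i_{j-1}}$ for every $B$. If $i_0\notin B$, replace an element of $B\cap V$ by $i_0$. This does not decrease $u(B)$, since $u_i=0$ for $i\notin J$. The elements of $B$ other than $i_0$ then contribute at most $u_{i_1}+\dots+u_{i_{j-1}}$.
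\end{proof}

\subsection*{Base sections}
Put $\sigma_0:=s_\emptyset$. Then $g_{\sigma_0}=0$, so $\sigma_0$ vanishes on no component of $\Xs_s$. By Lemma~\ref{lem:free}, $\Ms$ is generated by global sections along $\Xs_s$. Since $k$ is infinite and $\dim\Xs_s=d$, there are nonzero sections $\sigma_1,\dots,\sigma_d$ such that $\sigma_0,\dots,\sigma_d$ have no common zero on $\Xs_s$. By properness, they have none on $\Xs$.

\subsection*{Unimodularity}
Let $\Sigma$ be one of the following lists of sections:
\begin{enumerate}
\item[(a)] the $s_{\{i\}}$ for $i\in[\ell]$;
\item[(b)] $\tau_1,\dots,\tau_d$, and $s_{I\setminus V}$, $s_{I\cap V}$, $s_{V\setminus I}$ for $I\in\II$;
\item[(c)] if $\Xs_s$ is reduced: $\tau_1,\dots,\tau_d$, and $s_I$ for $I\in\II$.
\end{enumerate}

\begin{Proposition}\label{prop:unimodular}
Every finite list of nonzero sections of $\Ms$ that starts with $\sigma_0,\dots,\sigma_d$ and contains $\Sigma$ defines a unimodular map $\varphi$.
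\end{Proposition}

\begin{proof}
Since $g_{\sigma_0}=0$, the functions $g_s$ with $s\in\Sigma$ are coordinates of $\varphi$. We check the condition of Lemma~\ref{lem:criterion} on $\Delta_Z$. Put $J=J(Z)$, and note that $u_i$ is constant if $J\cap V=\{i\}$. In case (a), every other $u_i$ equals $g_{\{i\}}$.

In cases (b) and (c), fix a chamber. By Lemma~\ref{lem:sorting}, $u_{i_1},\dots,u_{i_r}$ are integral combinations of the $g_{\tau_j}$, so only $u_{i_0}$ remains. In case (c) it is given by the relation $u(V)=1$. In case (b) we may assume that $J\cap V$ contains some $i\neq i_0$. Take $I\in\II$ containing exactly one of $i_0$ and $i$. Let $C$ be the one among $I\cap V$ and $V\setminus I$ that contains $i_0$. Then $i\in J\setminus C$, so $g_C=u(C)$ on $\Delta_Z$. Hence $u_{i_0}=g_C-u(C\setminus\{i_0\})$ has the required form.
\end{proof}

\section{Faithful tropicalization}\label{sec:faithful}

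A point $p$ of the skeleton is determined by $\uu(p)$ and $Z(p)$. We recover these in turn.

\begin{Lemma}\label{lem:coordinates}
The numbers $g_s(p)$, $s\in\Sigma$, determine $\uu(p)$.
\end{Lemma}

\begin{proof}
Write $\uu=\uu(p)$. Its support is $J:=J(Z(p))$, which has at most $d+1$ elements. In case (c), we have $g_I(p)=u(I)$ for all $I\in\II$, and these numbers determine $\uu$. In case (a), Lemma~\ref{lem:sums} shows that $J=\{i\mid g_{\{i\}}(p)>0\}$. Then $u_i=1/b_i$ if $J\cap V=\{i\}$, and $u_i=g_{\{i\}}(p)$ otherwise.

In case (b), the numbers $g_{I\setminus V}(p)=u(I\setminus V)$ determine the $u_i$ with $i\notin V$. Define $\ww$ by $w_i=u_i/u(V)$ for $i\in V$ and $w_i=0$ otherwise. We claim that
\[
w(I)=\frac{g_{I\cap V}(p)}{g_{I\cap V}(p)+g_{V\setminus I}(p)}\qquad(I\in\II).
\]
If $J\cap V$ meets both $I$ and its complement, then equality holds in Lemma~\ref{lem:sums} for both functions, and the claim follows. If $J\cap V\subset I$, then $g_{V\setminus I}(p)=0<g_{I\cap V}(p)$, and both sides are $1$. If $J\cap V\cap I=\emptyset$, both sides are $0$ for the same reason. Thus $\ww$ is determined. Finally, $u_i=w_i/\sum_jb_jw_j$ for $i\in V$.
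\end{proof}

\begin{Lemma}\label{lem:strata}
There are $d\lceil\log_2\mu\rceil$ nonzero global sections of $\Ms$ with the following property. If $Z\neq Z'$ are strata with $J(Z)=J(Z')$, then one of the sections vanishes identically on exactly one of $Z$ and $Z'$.
\end{Lemma}

\begin{proof}
For each vertical $J$, label the components of $E_J$ by distinct binary words of length $\lceil\log_2\mu\rceil$. Fix a position $c$ in these words. The bundle \eqref{eq:adjunction} is basepoint free, so it has a section that is nonzero precisely on the components with $c$-th digit $1$. Extend it to $\theta_{J,c}\in H^0(\Xs,\Ms_J)$ by Lemma~\ref{lem:extension}. For $2\leq j\leq d+1$ put
\[
\rho_{j,c}:=\sum_{J\text{ vertical},\ |J|=j}\theta_{J,c}\in H^0(\Xs,\Ms).
\]
Let $Z$ be a stratum with $|J(Z)|=j$. If $J\neq J(Z)$ occurs in the sum, there is an $i\in J(Z)\setminus J$, and $\theta_{J,c}$ vanishes on $E_i\supset Z$. Moreover, $\Ms_{J(Z)}=\Ms$ at the generic point of $Z$. Hence $\rho_{j,c}|_Z\neq0$ if and only if the $c$-th digit of $Z$ is $1$. If $\rho_{j,c}$ is the zero section, replace it by $\varpi\sigma_0$, which also vanishes on all strata. No section is needed for $j=1$, since each $E_i$ is connected.
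\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\sigma_0,\dots,\sigma_d$, the list $\Sigma$ and the sections of Lemma~\ref{lem:strata}, and restrict them to $X$. The resulting map $\varphi$ is unimodular by Proposition~\ref{prop:unimodular}. Suppose that $\varphi(p)=\varphi(p')$ for two points of the skeleton. Lemma~\ref{lem:coordinates} gives $\uu(p)=\uu(p')$, so $J(Z(p))=J(Z(p'))$. Then Lemma~\ref{lem:strata} and \eqref{eq:zero} give $Z(p)=Z(p')$. Hence $p=p'$.

Apart from the sections of Lemma~\ref{lem:strata}, we have used $\ell+d+1$ sections in case (a). By \eqref{eq:size}, we have used $2d+1+3|\II|\leq24\,\beta(d,\ell)$ in case (b), and $2d+1+|\II|\leq8\,\beta(d,\ell)$ in case (c).
\end{proof}

\begin{Remark}
For small $d$, a better family $\II$ comes from binary BCH codes \cite[Chapter~9]{MS}. They provide a matrix with $(d+1)\lceil\log_2(\ell+1)\rceil$ rows and $\ell$ columns in which any $2d+2$ or fewer columns are independent modulo $2$, hence over $\RR$. So, if $\Xs_s$ is reduced and $\mu=1$, then $(d+1)\lceil\log_2(\ell+1)\rceil+2d+1$ sections suffice.
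\end{Remark}

\begin{Remark}\label{rmk:hyp}
Let $X=\PP^d_K$ and $L=\OO(1)$. For $m\leq d$ the adjoint bundle has no nonzero section, so the range of $m$ is sharp. Now let $m>d\geq2$, and let $\Xs$ be the blow-up of $\PP^d_R$ along a smooth hypersurface of $\PP^d_k$ of degree greater than $m$. Then $S(\Xs)$ is a segment, and $L$ has a nef extension to $\Xs$. After multiplication by a power of $\varpi$, every nonzero form of degree $m-d-1$ is a unit at the generic point of the hypersurface. Hence every map \eqref{eq:phi} given by adjoint sections is constant on $S(\Xs)$.
\end{Remark}

\section{Lower bounds}\label{sec:lower}

In this section, a \emph{polarized model} is a regular strictly semistable model of a connected smooth projective variety, together with a relatively ample line bundle. Generic fibers are denoted by the corresponding italic letters. The function $g_s$ of a section of $L^{\otimes m}\otimes\omega_X$ is computed with respect to $\Ls^{\otimes m}\otimes\omega_{\Xs/R}$, and likewise for tensor powers.

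\subsection{Slopes}
A \emph{star} in $S(\Xs)$ is a finite family of paths $p_a(\epsilon)$, indexed by $a\in A$ and defined for small $\epsilon\geq0$, with the following properties. Each path lies in one simplex and is affine with integral velocity. The paths start at the same point, and for $\epsilon>0$ the points $p_a(\epsilon)$ are pairwise distinct.

For a nonzero section $s$, the function $g_s(p_a(\epsilon))$ is affine for small $\epsilon$, with an integer slope $\partial_as$. We define the \emph{spread} of $s$ as
\[
\frac1{|A|}\sum_{a\in A}\partial_as-\min_{a\in A}\partial_as.
\]
The next lemma is a form of the information-theoretic bound in coin weighing.

\begin{Lemma}\label{lem:count}
Suppose that $s_0,\dots,s_n$ have spread at most $\lambda>0$ and that $\varphi$ is injective on $S(\Xs)$. Then $|A|\leq(3\lambda+3)^{n+1}$.
\end{Lemma}

\begin{proof}
Put $\alpha_j(a):=\partial_as_j-\min_{a'}\partial_{a'}s_j$. By injectivity, the vectors $\alpha(a)\in\ZZ_{\geq0}^{n+1}$ are pairwise distinct. Their coordinate sums $|\alpha(a)|$ have mean at most $(n+1)\lambda$. For $z:=\lambda/(\lambda+1)$, convexity gives
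\[
|A|\,z^{(n+1)\lambda}\leq\sum_{a\in A}z^{|\alpha(a)|}\leq(1-z)^{-(n+1)}=(\lambda+1)^{n+1}.
\]
It remains to note that $z^{-\lambda}<3$.
\end{proof}

\subsection{Roots of the polarization}
To make the bounds independent of $m$, we use the covering of Bloch--Gieseker \cite{BG}.

\begin{Lemma}\label{lem:root}
Let $(\Ys,\Ns)$ be a polarized model of relative dimension $d$. Assume that $\Ns$ is globally generated and that all strata have positive dimension. Let $m\geq1$, and put $h:=m^d$ and $\Qs:=\Ns^{\otimes(d+2)}\otimes\omega_{\Ys/R}$. Then there are a polarized model $(\Xs,\Ls)$ and a finite flat morphism $\pi\colon\Xs\to\Ys$ with the following properties.
\begin{enumerate}
\item The strata of $\Xs$ are the inverse images of the strata of $\Ys$. Thus the coordinates $u_i$ identify $S(\Xs)$ with $S(\Ys)$.
\item For every nonzero $s\in H^0(X,L^{\otimes m}\otimes\omega_X)$ there is a nonzero $s'\in H^0(Y,Q^{\otimes h})$ with $g_{s'}=h\,g_s$.
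\end{enumerate}
\end{Lemma}

\begin{proof}
By Bertini's theorem on the strata, there are sections $z_0,\dots,z_d$ of $\Ns$ whose divisors are regular and, together with $\Ys_s$, form a strict normal crossing divisor. They have no common zero, so they define a morphism $\Ys\to\PP^d_R$. Let $\pi$ be the base change of the map $(y_0:\cdots:y_d)\mapsto(y_0^m:\cdots:y_d^m)$, and let $\Ls$ be the pullback of $\OO(1)$ from its source. Then $\pi$ is finite flat of degree $h$, and $\Ls^{\otimes m}\cong\pi^*\Ns$ is relatively ample.

Locally, $\pi$ extracts $m$-th roots of units and of members of a regular system of parameters, other than the equations of the components of $\Ys_s$. Hence $\Xs$ is regular and strictly semistable. Let $Z$ be a stratum of $\Ys$. Since $\dim Z>0$ and $\Ns$ is ample, each $z_j|_Z$ has a simple zero along a prime divisor on which no other $z_i$ vanishes. Adjoin the $m$-th roots of $z_1/z_0,\dots,z_d/z_0$ to the function field of $Z$ one after another. By Eisenstein's criterion each step has degree $m$. As $\pi$ is flat, $\pi^{-1}(Z)$ is irreducible. This proves (1), and it also shows that $\Xs$ is connected.

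We have $\omega_{\Xs/R}\cong\pi^*\omega_{\Ys/R}\otimes\Ls^{\otimes(m-1)(d+1)}$. So $s\,y_0^{d+1}$ is a section of $\pi^*Q$. Its function is $g_s$, because $y_0$ vanishes on no stratum. Let $s'$ be its norm. Over the generic point of a stratum, $\pi$ is \'etale with a single point in the fiber. The extension of completed local rings there has the form $\kappa[\![T]\!]\subset\kappa'[\![T]\!]$ with $[\kappa':\kappa]=h$. The norm of a power series is the product of its $h$ coefficientwise conjugates, all of which have the same valuation \eqref{eq:monomial}. This proves (2).
\end{proof}

We also record a trivial example. For $\Xs=\PP^d_R$ and $\Ls=\OO(d+2)$, the adjoint bundle is ample for every $m\geq1$. Any $d$ of its sections have a common zero, so at least $d+1$ sections are needed.

\subsection{Many components}
We use the following operation. Let $\Ws$ be a regular strictly semistable model with $\mu=1$, let $G$ be a component of $\Ws_s$, and let $q\geq1$. Let $\Ws(G,q)$ be the blow-up of $\Ws\times\PP^1$ along $G\times\{1,\dots,q\}$. If $T$ is a local equation of $G$ and $t$ is the coordinate on $\PP^1$, the two charts over $G\times\{a\}$ are given by
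\[
T=(t-a)T'\qquad\text{and}\qquad t-a=Tt'.
\]
Thus $\Ws(G,q)$ is regular, strictly semistable and flat over $\Ws$. Its fiber over a point of $G$ is a line with $q$ disjoint lines attached, and its other fibers are lines.

The components of its special fiber are the strict transform $G'$ of $G\times\PP^1$, the disjoint exceptional divisors $G_1,\dots,G_q$, and the inverse images of the other components. Every nonempty intersection of these maps onto a stratum of $\Ws$ with connected fibers. So $\mu=1$ again. Moreover, $G'\cap G_a\to G$ is an isomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
\emph{Step 1: the model.} Put $e:=\lfloor d/2\rfloor$. Starting from $\PP_R^{d-2e+1}$, apply the operation $e-1$ times with $q=1$. We obtain a model $\Bs$ of relative dimension $d-e$ whose special fiber has $e$ components $G^1,\dots,G^e$, with nonempty intersection $Z_0$.

Now let $q\geq1$ be arbitrary, and let $\Ys$ be the fiber product of the $\Bs(G^i,q)$ over $\Bs$. Since blowing up commutes with flat base change, $\Ys$ arises from $\Bs$ by $e$ further operations. It has relative dimension $d$, it has $\mu=1$, and its special fiber has the $e(q+1)$ components $(G^i)'$ and $G^i_a$. At most $2e\leq d$ of them pass through any point, so all strata have positive dimension.

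On $\Bs(G^i,q)$, the bundle $\OO(q+1)(-\sum_aG^i_a)$ has positive degree on all components of the fibers over $\Bs$. It is globally generated relative to $\Bs$, because the center has the ideal $(T,\prod_a(t-a))$. Let $\Ns$ be the tensor product of these $e$ bundles and of a sufficiently ample bundle from $\Bs$. Then $\Ns$ is ample and globally generated. Up to a pullback from $\Bs$,
\[
\Qs:=\Ns^{\otimes(d+2)}\otimes\omega_{\Ys/R}\cong\OO(\delta,\dots,\delta)\Bigl(-(d+1)\sum_{i,a}G^i_a\Bigr),\qquad\delta:=(d+2)(q+1)-2.
\]

\emph{Step 2: the star.} Let $A:=\{1,\dots,q\}^e$. For $\ba\in A$ and $0\leq\epsilon<1/e$, let $p_\ba(\epsilon)$ be the point with coordinates $\epsilon$ at $G^i_{a_i}$ and $1/e-\epsilon$ at $(G^i)'$, for all $i$. These paths form a star.

Let $F$ be the function field of $\Bs$, and let $v$ be the valuation of $F$ given by the barycenter of $\Delta_{Z_0}$. The substitutions $T_i=(t_i-a_i)T_i'$ send distinct monomials in the $T_i$ and $t_i-a_i$ to distinct monomials. Therefore the valuation of $p_\ba(\epsilon)$ on $F[t_1,\dots,t_e]$ is
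\[
v_{\ba,\epsilon}\Bigl(\sum_\gamma c_\gamma(t-\ba)^\gamma\Bigr)=\min_\gamma\bigl(v(c_\gamma)+\epsilon|\gamma|\bigr).
\]

\emph{Step 3: the spread.} Let $h\geq1$, and let $s'$ be a nonzero section of $Q^{\otimes h}$. Trivialize the bundle from $\Bs$ at the generic point of $Z_0$. Then $s'$ becomes a polynomial $P\in F[t_1,\dots,t_e]$ of degree at most $h\delta$ in each variable, and
\[
g_{s'}(p_\ba(\epsilon))=v_{\ba,\epsilon}(P)-h(d+1)e\,\epsilon.
\]
Divide $P$ by a coefficient of least valuation, and let $\overline P\neq0$ be the reduction over the residue field of $v$. By Step~2,
\[
\partial_\ba s'=\mult_\ba\overline P-h(d+1)e.
\]
The Schwartz--Zippel lemma with multiplicities \cite[\S2.4]{DKSS} states that $\sum_{\ba\in U^e}\mult_\ba f\leq|U|^{e-1}\deg f$, for a nonzero polynomial $f$ in $e$ variables over a field and a finite subset $U$ of that field. Since multiplicities are non-negative, the spread of $s'$ is at most
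\[
eh\delta/q\leq2eh(d+2)\leq h\,d(d+2).
\]

\emph{Step 4: conclusion.} Let $(\Xs,\Ls)$ be given by Lemma~\ref{lem:root}. Every nonzero section of $L^{\otimes m}\otimes\omega_X$ has spread at most $\lambda:=d(d+2)$, and $3\lambda+3\leq(d+1)^3$. By Lemma~\ref{lem:count}, a faithful tropicalization by $n+1$ sections satisfies
\[
n+1\geq\frac{e\log q}{3\log(d+1)}.
\]
Put $x:=\log\ell/\log(d+1)$. If $x\leq24$, then $\beta(d,\ell)/25\leq d+1$, and the trivial example proves the assertion. If $x>24$, take $q:=\lfloor\ell/e\rfloor-1$. Then $e(q+1)\leq\ell$ and $q\geq2\ell/d-2\geq\sqrt\ell$. Since $e\geq(d+1)/4$, we get
\[
n+1\geq\frac{(d+1)x}{24}\geq\frac{(d+1)(1+x)}{25}=\frac{\beta(d,\ell)}{25}.\qedhere
\]
\end{proof}

\subsection{Disconnected intersections}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
Let $f(t):=\prod_{a=1}^\mu(t-a)$. Let $\Cs\to\PP^1_R$ be the double cover defined in the total space of $\OO(\mu)$ by
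\[
y\,(y-f(t))=\varpi.
\]
Its special fiber consists of the two lines $y=0$ and $y=f(t)$, which cross over $t=1,\dots,\mu$. At the crossings, $y$ and $y-f(t)$ generate the maximal ideal. At the other points of the special fiber the cover is \'etale. So $\Cs$ is regular and strictly semistable, and $\omega_{\Cs/R}$ is the pullback of $\OO(\mu-2)$.

Let $\Ys:=\Cs\times\PP^{d-1}$, and let $\Ns$ be the pullback of $\OO(1,1)$. The special fiber has two components $E,E'\cong\PP^1\times\PP^{d-1}$, which meet in disjoint strata $Z_1,\dots,Z_\mu\cong\PP^{d-1}$. Let $p_a(\epsilon)\in\Delta_{Z_a}$ have the coordinates $1-\epsilon$ at $E$ and $\epsilon$ at $E'$. These paths form a star.

Let $1\leq m'\leq\mu+2$ and $\Qs:=\Ns^{\otimes m'}\otimes\omega_{\Ys/R}$. On both components, $\Qs$ has degree $m'+\mu-2\leq2\mu$ along $\PP^1$. We claim that every nonzero section $s'$ of $Q^{\otimes h}$ has spread at most $4h$.

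Multiply $s'$ by a power of $\varpi$ so that $\min\{\ord_Es',\ord_{E'}s'\}=0$, and put $c:=\ord_Es'$. If $c>0$, then $s'|_{E'}$ is nonzero and vanishes to order at least $c$ along every $Z_a$. Hence $c\leq2h$ in any case. As a section of $\Qs^{\otimes h}(-cE)$, the section $s'$ has nonzero restriction to $E$. Let $\alpha(a)\geq0$ be the order of this restriction along $Z_a$. Since $\OO(-E)\cong\OO(E')$, comparing degrees along $\PP^1$ gives
\[
\sum_a\alpha(a)\leq2h\mu+c\mu\leq4h\mu.
\]
By \eqref{eq:monomial} we have $\partial_as'=\alpha(a)-c$, and the claim follows.

If $d=1$ and $\mu\geq m$, take $(\Xs,\Ls)=(\Ys,\Ns)$, $m'=m$ and $h=1$. If $d\geq2$ and $\mu\geq d$, take $m'=d+2$ and let $(\Xs,\Ls)$ be given by Lemma~\ref{lem:root}. In both cases, every nonzero section of $L^{\otimes m}\otimes\omega_X$ has spread at most $4$. Lemma~\ref{lem:count} gives $\mu\leq15^{n+1}$, so $n+1\geq\frac14\log_2\mu$. If $\mu<d$, the trivial example suffices.
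\end{proof}

\end{document}
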